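\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand\IP[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

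\title[Substable lattices and integral lattices]{The distance from substable lattices to integral lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Euclidean lattice is substable if none of its sublattices has determinant less than one. Regev and Stephens-Davidowitz asked whether every substable lattice is close to an integral one, so that the reverse Minkowski theorem could be deduced from its integral case. We determine the distance up to an absolute constant. Every substable lattice of rank $n$ is carried onto an even integral lattice by a linear map whose singular values lie between $n^{1/4}$ and $6n^{1/4}$. For a random lattice, every non-zero homomorphism to an integral lattice has norm at least $n^{1/4}/\sqrt5$ with high probability. In particular, the proposed deduction must lose a factor of order $\sqrt n$ in the Gaussian parameter.
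\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Minkowski's theorem produces many short vectors in a lattice of small determinant, and a reverse Minkowski theorem says that a sublattice of small determinant is the only possible source of many short vectors. Call a lattice $L\subset\R^n$ \emph{substable} if $\det L'\ge1$ for every sublattice $L'\subset L$, and \emph{stable} if in addition $\det L=1$. Let $N_L(k)$ be the number of $x\in L$ with $|x|^2\le k$. Proving a conjecture of Dadush, Regev and Stephens-Davidowitz \cite{RS24} showed that
\begin{equation}\label{eq:RM}
N_L(k)\le 2e^{\tau k},\qquad \tau=O(\log^2 2n),
\end{equation}
for all substable $L$. Their proof is long, and it relies on topology and on deep results of convex geometry.

The basic examples of substable lattices are the \emph{integral} ones, in which all inner products are integers. For these the same authors \cite{RS23} found a short combinatorial proof of \eqref{eq:RM} with the better value $\tau=O(\log 2n)$. In the final section of that paper they ask whether the general case can be reduced to the integral one by a net argument. The problem is to decide whether the integral lattices are dense enough, in a suitable metric, that every substable lattice has an integral lattice nearby.

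The intended application indicates what should be measured. If $T\in\GL_n(\R)$ and $TL$ is integral, then
\begin{equation}\label{eq:transfer}
N_L(k)\le N_{TL}\left(\|T\|^2k\right),
\end{equation}
where $\|T\|$ is the operator norm. We therefore put
\[
\delta(L):=\inf\left\{\max\left(\|T\|,\|T^{-1}\|\right): TL\text{ is integral}\right\},\qquad \delta_n:=\sup_{L}\delta(L),
\]
the supremum being over the substable lattices of rank $n$. A net argument gives \eqref{eq:RM} with $\tau=O(\delta_n^2\log 2n)$, and the question is how $\delta_n$ grows.

Both classes of lattices have received attention recently. Letwin, Reis and Rothvoss \cite{LRR} gave a new proof of the reverse Minkowski theorem by attaching a strongly log-concave density to every lattice with substable dual. On the integral side, Kominers \cite{K1,K2} and Shi, Dai and Sol\'e \cite{SDS} proved sharp bounds for the Gaussian mass of several families of unimodular lattices. We are not aware of earlier work on the size of $\delta_n$. In this paper we find its order of magnitude.

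\subsection{Main theorems}

A real symmetric matrix $B$ is called \emph{integral on $L$} if $\IP{Bx,y}\in\Z$ for all $x,y\in L$. It is called \emph{even on $L$} if $\IP{Bx,x}\in2\Z$ for all $x\in L$, which is a stronger condition.

\begin{thmA}\label{thm:A}
Let $L\subset\R^n$ be a substable lattice of rank $n$. For every real symmetric $n\times n$ matrix $A$ there is a symmetric matrix $B$, even on $L$, such that
\[
\|A-B\|\le14\sqrt n.
\]
Consequently, there is $T\in\GL_n(\R)$ such that $TL$ is an even integral lattice and
\[
n^{1/4}|x|\le|Tx|\le6\,n^{1/4}|x|\qquad\text{for all }x\in\R^n.
\]
\end{thmA}

Our second theorem shows that this is best possible, even if one asks for much less. By a \emph{random lattice} we mean one drawn from the invariant probability measure on $\SL_n(\R)/\SL_n(\Z)$. We write $\|T\|_{\HS}^2=\tr(T^\top T)$.

\begin{thmA}\label{thm:B}
With probability tending to one as $n\to\infty$, a random lattice $L\subset\R^n$ is stable and has the following two properties.
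\begin{enumerate}[(i)]
\item If $T\ne0$ is a linear map from $\R^n$ to a Euclidean space and $TL$ is contained in an integral lattice, then
\[
\|T\|^2\ge\frac{\|T\|_{\HS}^2}{\rk T}>\frac{\sqrt n}{5}.
\]
\item If $L'\subset L$ has finite index $a^n$, and $T\in\GL_n(\R)$ is such that $TL'$ is integral, then
\[
\frac{\|T\|_{\HS}^2}{n}>\frac{\sqrt n}{5a^4}.
\]
\end{enumerate}
\end{thmA}

The two theorems together give, for all sufficiently large $n$,
\begin{equation}\label{eq:delta}
\frac{n^{1/4}}{\sqrt5}\le\delta_n\le6\,n^{1/4}.
\end{equation}
The same bounds hold for $\delta(L)$ with high probability when $L$ is random.

\subsubsection{Consequences for the net argument}
By \eqref{eq:delta}, the inequality \eqref{eq:transfer} leads to \eqref{eq:RM} with $\tau$ of order $\sqrt n\log n$, and to nothing better. Thus the question of \cite{RS23} has a negative answer.

Theorem \ref{thm:B} also excludes the natural ways around the obstruction. One might ask only that $T$ stretch a typical direction by a bounded factor, but $\|T\|^2_{\HS}/n$ is the mean of $|Tu|^2$ over the unit sphere. One might filter $L$ and approximate each graded piece separately, but (i) applies to the last piece, which is a quotient of $L$. One might first enlarge $L$ by an orthogonal summand, but (i) applies to the restriction of $T$ to $L$. Finally, one might pass to a sublattice of finite index, but by (ii) a bounded stretch then requires an index of at least $(cn^{1/8})^n$ for some constant $c>0$.

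\subsubsection{A geometric explanation of the exponent}
The symmetric matrices which are even on $L$ form a lattice of rank $N=n(n+1)/2$. When $\det L=1$, its covolume with respect to $\|\cdot\|_{\HS}$ is $2^{N-n(n-1)/4}$, as it is for $L=\Z^n$. Rounding a matrix to this lattice should therefore move each entry by about one unit, and a symmetric matrix with random entries of unit size has norm about $\sqrt n$. The map $T$ is a square root of $B$, whence the exponent $1/4$.

\begin{rmk}
The first assertion of Theorem \ref{thm:A} has the right order for \emph{every} stable lattice. Indeed, an operator norm ball of radius $R$ lies in a Hilbert--Schmidt ball of radius $R\sqrt n$, whose volume is at most $(2\pi eR^2n/N)^{N/2}$. This is less than the above covolume when $R\le\sqrt n/6$.
\end{rmk}

\begin{rmk}
The question in \cite{RS23} leaves the metric unspecified. Our answer concerns comparison by linear maps, which is what the usual metrics on the space of lattices measure. For arbitrary injections the question only restates the counting problem.
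\end{rmk}

\begin{rmk}
It is conjectured that $\Z^n$ has the largest Gaussian mass among the stable lattices, and also among the integral ones; see \cite{RS24,RS23,K1}. We prove neither conjecture. Theorem \ref{thm:B} shows that the first cannot be obtained from the second through a comparison such as \eqref{eq:transfer}.
\end{rmk}

\subsection{Proof ideas of Theorem \ref{thm:A}}

The obvious approach is to round the Gram matrix of a reduced basis. The error then depends on the lengths of the dual basis vectors, and these are of order at least $\sqrt n$ for a random lattice. We avoid bases altogether and view the problem as one about the covering radius, in the operator norm, of the lattice of integer-valued quadratic forms on $L$.

The dual of this lattice is generated by the tensors $x\otimes x$ with $x\in L$, so it lies in $L\otimes L$. Bost's conjecture on tensor products, which was settled only recently (see \cite{CY} and \cite[Appendix A.2]{PKE}), shows that it is substable. The older estimate of Bost and Chen \cite{BC} would cost a power of $n$ here. The log-concave lift of \cite{LRR} now gives a random symmetric matrix which is uniformly distributed modulo the lattice of forms and is subgaussian with an absolute constant. Such a matrix has norm $O(\sqrt n)$ on average, and this bounds the covering radius. The argument works in every degree; see Proposition \ref{prop:forms}.

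\subsection{Proof ideas of Theorem \ref{thm:B}}

We compute a first moment. A surjection from $L$ onto a fixed lattice $M$ of rank $r$ is given by $r$ vectors of the dual lattice $L^*$, so Siegel's mean value formula bounds the expected number of such surjections of small norm. We then sum over all integral $M$, weighted by $1/|\Aut M|$, using the mass formula. Up to exponential factors in $rn$, the first step contributes $(K/n)^{rn/2}$, where $K$ is the mean square singular value, and the second contributes at most $n^{rn/4}$. The product is small until $K$ reaches the order $\sqrt n$. The use of the mass formula in a first moment argument in high dimension goes back at least to Conway and Thompson; see \cite[Chapter II, \S9]{MH}.

\section*{Statement on the use of AI}

This paper was written by an AI system.

\part{Preliminaries}

\section{Notation and Quoted Results}

\subsection{General notation}

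A lattice is a discrete subgroup of a Euclidean space. Its determinant is its covolume in its real span, and its dual is taken in that span. A sublattice $L'\subset L$ is primitive if it is the intersection of $L$ with a subspace. In that case we identify $L/L'$ with the projection of $L$ to the orthogonal complement of $L'$, so that
\[
\det L=\det L'\cdot\det(L/L'),\qquad (L/L')^*=L^*\cap(L')^\perp .
\]
The discriminant of an integral lattice $M$ is the positive integer $\disc M=(\det M)^2$. Tensor products carry the inner product determined by $\IP{x\otimes y,x'\otimes y'}=\IP{x,x'}\IP{y,y'}$. For symmetric operators, $S\preceq S'$ means that $S'-S$ is positive semidefinite. Since $\Gamma(1+k/2)\ge(k/2e)^{k/2}$, we have
\begin{equation}\label{eq:ball}
\vol\{x\in\R^k:|x|^2\le R\}\le(2\pi eR/k)^{k/2}.
\end{equation}

\subsection{Semistability and tensor products}

A lattice $L$ is \emph{semistable} if $(\det L')^{1/\rk L'}\ge(\det L)^{1/\rk L}$ for every non-zero sublattice $L'$. Every lattice has a filtration $0=L_0\subset\dots\subset L_s=L$ by primitive sublattices such that the quotients $M_i=L_i/L_{i-1}$ are semistable and $(\det M_i)^{1/\rk M_i}$ increases with $i$; see \cite{Gr}. We use the following solution of Bost's conjecture.

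\begin{thm}[{\cite{CY}, \cite[Appendix A.2]{PKE}}]\label{thm:bost}
The tensor product of two semistable Euclidean lattices is semistable.
\end{thm}

\begin{lem}\label{lem:tensor}
The tensor product of two substable lattices is substable.
\end{lem}

\begin{proof}
We first note that substability passes to extensions. Let $M'\subset M$ be primitive, with $M'$ and $M/M'$ substable, and let $P\subset M$ be a sublattice with image $\bar P$ in $M/M'$. The natural bijection $P/(P\cap M')\to\bar P$ does not increase lengths. Hence $\det P\ge\det(P\cap M')\det\bar P\ge1$.

Now let $L$ and $L'$ be substable, and let $M_i$ and $M_j'$ be the quotients in their filtrations. As $\det M_1\ge1$ and $\det M_1'\ge1$, all these quotients have determinant at least one. By Theorem \ref{thm:bost}, each $M_i\otimes M_j'$ is semistable of determinant at least one, and thus substable. These lattices are the successive quotients of a filtration of $L\otimes L'$.
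\end{proof}

\subsection{Random lattices}

Let $L\subset\R^n$ be a random lattice. Then $L^*$ has the same distribution as $L$. Shapira and Weiss \cite{SW} proved that $L$ is stable with probability tending to one as $n\to\infty$. We also need two formul\ae\ of Siegel \cite{Si45}; for the first, see also \cite{Ro}.

Let $1\le r<n$ and let $\Omega$ be a measurable set of real $r\times n$ matrices. Then
\begin{equation}\label{eq:siegel}
\E\,\#\{U\in\Omega:\text{the rows of $U$ are linearly independent and lie in $L^*$}\}=\vol\Omega .
\end{equation}
Next, normalize the Haar measure on $\SL_n(\R)$ by $\mu(D):=\vol\{tg:0<t\le1,\ g\in D\}$. Then
\begin{equation}\label{eq:covolume}
\mu\left(\SL_n(\Z)\backslash\SL_n(\R)\right)=\frac{\zeta(2)\cdots\zeta(n)}{n}\ge\frac1n .
\end{equation}

\subsection{The mass formula}

Put
\[
\gamma_r:=\prod_{j=1}^r\pi^{-j/2}\,\Gamma(j/2).
\]
Let $G$ be the Gram matrix of an integral lattice of rank $r\ge3$ and discriminant $d$. For a prime $p$, the number
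\begin{equation}\label{eq:density}
\alpha_p(G):=\tfrac12\,p^{-kr(r-1)/2}\,\#\left\{X\in \mathrm{M}_r(\Z/p^k\Z):X^\top GX\equiv G\bmod p^k\right\}
\end{equation}
is independent of $k$ once $k$ is large, and it depends only on the class of $G$ over $\Z_p$. The Smith--Minkowski--Siegel formula \cite{Si35} states that
\begin{equation}\label{eq:mass}
\sum_{M}\frac1{|\Aut M|}=2\gamma_r\,d^{(r+1)/2}\prod_p\alpha_p(G)^{-1},
\end{equation}
where $M$ runs over the isometry classes in the genus of $G$. If $p\nmid2d$, then the class of $G$ over $\Z_p$ is determined by $r$ and $d$, and
\begin{equation}\label{eq:good}
\alpha_p(G)=\left(1-\varepsilon_pp^{-r/2}\right)\prod_{1\le j<r/2}\left(1-p^{-2j}\right),
\end{equation}
with $\varepsilon_p=0$ for odd $r$ and $\varepsilon_p=\pm1$ for even $r$.

\part{The Upper Bound}

\section{Subgaussian Rounding}

The main result of this section is a form of the log-concave lattice lift of Letwin, Reis and Rothvoss \cite[Theorem 1.1]{LRR}. We claim no novelty for it. We give a proof in order to have an explicit constant.

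\begin{prop}\label{prop:lift}
Let $\Lambda$ be a lattice of full rank in a Euclidean space $V$, and suppose that $\Lambda^*$ is substable. Then there is a random vector $X\in V$ which is uniformly distributed modulo $\Lambda$ and satisfies
\begin{equation}\label{eq:subgaussian}
\E\,e^{\IP{\xi,X}}\le e^{|\xi|^2/4}\qquad\text{for all }\xi\in V.
\end{equation}
\end{prop}

\subsection{A log-concave partition of unity}

Let $\Lambda_0$ be a lattice of full rank in a Euclidean space $W$, and let $Q$ be a positive definite operator on $W$. For $x\in W$ we put
\begin{equation}\label{eq:psi}
\psi(x):=\log\sum_{y\in\Lambda_0}\exp\left(\IP{Qx,y}-\tfrac12\IP{Qy,y}\right).
\end{equation}
This function is smooth and even. The second assertion of the next lemma is due to Regev and Stephens-Davidowitz \cite{RS17}, and we recall their argument.

\begin{lem}\label{lem:psi}
For every $x\in W$ we have
\[
\sum_{y\in\Lambda_0}e^{-\psi(x+y)}=1\qquad\text{and}\qquad\nabla^2\psi(x)\succeq\nabla^2\psi(0).
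\]
\end{lem}

\begin{proof}
Let $\rho(x)=e^{-\IP{Qx,x}/2}$ and $\theta(x)=\sum_{y\in\Lambda_0}\rho(y-x)$. Then $\theta$ is $\Lambda_0$-periodic and $e^{-\psi}=\rho/\theta$, which gives the first assertion.

For a coset $c\in\Lambda_0/2\Lambda_0$ put $\theta_c(x)=\sum_{y\in c}\rho(y-x)^{1/2}$. The map $(y,y')\mapsto(y+y',y-y')$ is a bijection from $\Lambda_0^2$ onto the set of pairs that are congruent modulo $2\Lambda_0$. Moreover $\rho(u)\rho(v)=\rho(u+v)^{1/2}\rho(u-v)^{1/2}$. Hence
\[
\theta(x)\theta(z)=\sum_c\theta_c(x+z)\theta_c(x-z).
\]
The case $z=0$ reads $\sum_c\theta_c(x)^2=\theta(x)\theta(0)$. By the Cauchy--Schwarz inequality,
\[
\theta(x)^2\theta(z)^2\le\theta(x+z)\theta(x-z)\theta(0)^2 .
\]
Taking logarithms and using the parallelogram law for $Q$, we obtain
\[
\psi(x+z)+\psi(x-z)-2\psi(x)\ge2\psi(z)-2\psi(0).
\]
We conclude by comparing the terms of second order as $z\to0$.
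\end{proof}

\subsection{Choice of the quadratic form}

\begin{lem}\label{lem:choice}
Let $\Lambda$ be a lattice of full rank in $V\ne0$ with $\det\Lambda\le1$. Then there are a subspace $W\ne0$ spanned by $\Lambda_0:=\Lambda\cap W$ and a positive definite operator $Q$ on $W$ such that the function \eqref{eq:psi} satisfies $\nabla^2\psi(0)=2\,\I_W$.
\end{lem}

\begin{proof}
For an operator $S\succeq0$ on $V$ we define
\[
q_S(y):=\sup_{\xi\in V}\left(2\IP{\xi,y}-\IP{S\xi,\xi}\right).
\]
This is $\IP{S^{-1}y,y}$ if $y$ is in the range of $S$, and $+\infty$ otherwise. We will maximize
\[
\Phi(S):=F(S)-\tr S,\qquad F(S):=\log\sum_{y\in\Lambda}e^{-q_S(y)/2}.
\]
The function $S\mapsto q_S(y)$ is lower semicontinuous, and $q_S(y)\ge|y|^2/s$ whenever $\|S\|\le s$. By Fatou's lemma $F$ is upper semicontinuous. The same bound gives $F(S)=O_\Lambda(\log(2+\|S\|))$. Therefore $\Phi$ attains its maximum at some $S_0\succeq0$. By Poisson summation,
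\[
\sum_{y\in\Lambda}e^{-|y|^2}\ge\frac{\pi^{(\dim V)/2}}{\det\Lambda},\qquad\text{so that}\qquad\Phi(S_0)\ge\Phi(\tfrac12\I)\ge\frac{\dim V}2(\log\pi-1)>0 .
\]
In particular $F(S_0)>0$. Hence the subspace $W$ spanned by the lattice points in the range of $S_0$ is non-zero.

Let $Q$ be the positive definite operator on $W$ given by $\IP{Qy,y}=q_{S_0}(y)$. Let $S_1$ be $Q^{-1}$ on $W$ and zero on $W^\perp$. Then $F(S_1)=F(S_0)$, while for all $\xi\in V$
\[
\IP{S_1\xi,\xi}=\sup_{y\in W}\left(2\IP{\xi,y}-q_{S_0}(y)\right)\le\IP{S_0\xi,\xi}.
\]
Thus $\tr S_1\le\tr S_0$, and $S_1$ also maximizes $\Phi$. It follows that $Q^{-1}$ is a critical point of the smooth function
\[
S\longmapsto\log\sum_{y\in\Lambda_0}e^{-\IP{S^{-1}y,y}/2}-\tr S
\]
on the open cone of positive definite operators on $W$. Let $C$ be the covariance operator of the probability measure on $\Lambda_0$ proportional to $e^{-\IP{Qy,y}/2}$, which has mean zero. The gradient of the last function at $Q^{-1}$ is $\frac12QCQ-\I_W$. Hence $QCQ=2\,\I_W$, and differentiating \eqref{eq:psi} twice gives $\nabla^2\psi(0)=QCQ$.
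\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
We use induction on $\dim V$, the case $V=0$ being trivial. Since $\det\Lambda=1/\det\Lambda^*\le1$, we may take $W$, $\Lambda_0$ and $Q$ from Lemma \ref{lem:choice}. By Lemma \ref{lem:psi}, the function $e^{-\psi}/\det\Lambda_0$ is the density of a random vector $X_0\in W$ that is uniform modulo $\Lambda_0$, and $\nabla^2\psi\succeq2\,\I_W$ everywhere.

For $\xi\in W$ let $\kappa(\xi)=\log\E\,e^{\IP{\xi,X_0}}$. Then $\nabla^2\kappa(\xi)$ is the covariance of the probability density proportional to $e^{\IP{\xi,x}-\psi(x)}$. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} says that a probability density $e^{-\phi}$ with $\nabla^2\phi\succeq c\,\I$ has covariance at most $c^{-1}\I$. So $\nabla^2\kappa\preceq\frac12\I_W$. As $\kappa$ is even and vanishes at the origin, we get $\kappa(\xi)\le|\xi|^2/4$.

The lattice $\Lambda/\Lambda_0\subset W^\perp$ has the substable dual $\Lambda^*\cap W^\perp$. Let $X_1\in W^\perp$ be the random vector that the induction hypothesis provides for it, taken independent of $X_0$. Then $X=X_0+X_1$ satisfies \eqref{eq:subgaussian}.

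It remains to see that $X$ is uniform modulo $\Lambda$. For $0\ne w\in\Lambda^*$ we write
\[
\E\,e^{2\pi i\IP{w,X}}=\E\,e^{2\pi i\IP{w,X_0}}\cdot\E\,e^{2\pi i\IP{w,X_1}}.
\]
The projection of $w$ to $W$ belongs to $\Lambda_0^*$. If it is non-zero, the first factor vanishes. Otherwise $w$ is a non-zero element of $(\Lambda/\Lambda_0)^*$, and the second factor vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

For a homogeneous polynomial $P$ on $\R^n$ we write $\|P\|_\infty=\max_{|x|=1}|P(x)|$.

\begin{prop}\label{prop:forms}
Let $L\subset\R^n$ be a substable lattice of rank $n$, and let $P$ be a real homogeneous polynomial of degree $k\ge1$. There is a homogeneous polynomial $P'$ of degree $k$, possibly zero, such that $P'(L)\subset\Z$ and
\[
\|P-P'\|_\infty\le4\sqrt{n\log(8k+2)}.
\]
\end{prop}

\begin{proof}
Let $V\subset(\R^n)^{\otimes k}$ be the space of symmetric tensors. We identify $v\in V$ with the polynomial $x\mapsto\IP{v,x^{\otimes k}}$. Let $\Gamma$ be the group generated by the tensors $x^{\otimes k}$ with $x\in L$. It is a sublattice of $L^{\otimes k}$, so it is substable by Lemma \ref{lem:tensor}. It spans $V$, because a polynomial that vanishes on $L$ is zero. Its dual $\Lambda:=\Gamma^*$ consists exactly of the elements of $V$ that take integer values on $L$. Let $X$ be the random vector that Proposition \ref{prop:lift} attaches to $\Lambda$.

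We first bound $\E\|X\|_\infty$. Let $\mathcal N$ be a $\frac1{2k}$-net of the unit sphere of $\R^n$ with at most $(4k+1)^n$ points. By Kellogg's inequality \cite{Ke}, every $v\in V$ satisfies $|\nabla v|\le k\|v\|_\infty$ on the unit ball. Hence $\|v\|_\infty\le2\max_{u\in\mathcal N}|v(u)|$. Put $m=2(4k+1)^n$. The tensors $u^{\otimes k}$ are unit vectors, so \eqref{eq:subgaussian} and Jensen's inequality give, for every $t>0$,
\[
\E\max_{u\in\mathcal N}|X(u)|\le\frac1t\log\sum_{u\in\mathcal N}\sum_\pm\E\,e^{\pm t\IP{X,u^{\otimes k}}}\le\frac{\log m}t+\frac t4 .
\]
Choosing $t=2\sqrt{\log m}$, we find $\E\|X\|_\infty\le2\sqrt{\log m}$.

We now pass from the average distance to the largest one, by a device taken from Guruswami, Micciancio and Regev \cite{GMR}. Let $\dist$ denote distance in $\|\cdot\|_\infty$. Since $\Lambda$ is a group,
\[
\dist(P,\Lambda)\le\dist(X,\Lambda)+\dist(P-X,\Lambda).
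\]
Both $X$ and $P-X$ are uniform modulo $\Lambda$, so the two terms on the right have the same expectation. Therefore
\[
\dist(P,\Lambda)\le2\,\E\|X\|_\infty\le4\sqrt{\log m}\le4\sqrt{n\log(8k+2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We apply Proposition \ref{prop:forms} with $k=2$ and $P(x)=\frac12\IP{Ax,x}$, and we write $P'(x)=\frac12\IP{Bx,x}$ with $B$ symmetric. Then $B$ is even on $L$ and
\[
\|A-B\|=2\|P-P'\|_\infty\le8\sqrt{n\log18}<14\sqrt n .
\]
For $A=15\sqrt n\,\I$ this gives $\sqrt n\,\I\preceq B\preceq29\sqrt n\,\I$. The map $T=B^{1/2}$ has the required properties, since $\IP{Tx,Ty}=\IP{Bx,y}$.
\end{proof}

\part{The Lower Bound}

\section{Integral Lattices of Given Discriminant}

For positive integers $r$ and $d$ we define
\[
m_r(d):=\sum_M\frac1{|\Aut M|},
\]
where $M$ runs over all isometry classes of integral lattices of rank $r$ and discriminant $d$. The sum is finite. We need a bound for it that is uniform in $r$, but we can afford to lose a fixed power of $d$.

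\begin{lem}\label{lem:mass}
For all $r,d\ge1$ we have $m_r(d)\le50\,\gamma_r\,d^{(r+7)/2}$.
\end{lem}

\begin{proof}
We have $\gamma_1=1$ and $m_1(d)=\frac12$. For $r=2$, each class has a Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ with $2|b|\le a\le\sqrt{4d/3}$, and $c$ is determined by $a$, $b$ and $d$. So $m_2(d)\le3d$, which suffices as $\gamma_2=1/\pi$.

Let $r\ge3$. For $p\mid2d$, let $\mathcal G_p$ be a set of Gram matrices representing the finitely many classes over $\Z_p$ of the lattices under consideration. We take $k$ so large that $p^k\nmid d$, that \eqref{eq:density} holds for all $G\in\mathcal G_p$, and that the members of $\mathcal G_p$ lie in different orbits of $\GL_r(\Z/p^k\Z)$ on the symmetric matrices modulo $p^k$. The last condition can be met because every class of non-degenerate forms over $\Z_p$ is open; see \cite[Chapter 8, \S5]{Ca}.

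As $p^k\nmid d$, every matrix $X$ counted in \eqref{eq:density} is invertible, so these matrices form the stabilizer of $G$. There are $p^{kr(r+1)/2}$ symmetric matrices modulo $p^k$. Adding up the sizes of the orbits, we get
\[
\sum_{G\in\mathcal G_p}\frac{|\GL_r(\Z/p^k\Z)|}{2p^{kr(r-1)/2}\alpha_p(G)}\le p^{kr(r+1)/2},
\]
and hence
\[
\sum_{G\in\mathcal G_p}\alpha_p(G)^{-1}\le2\prod_{j=1}^r\left(1-p^{-j}\right)^{-1}<7 .
\]
For the other primes, \eqref{eq:good} gives
\[
\prod_{p\nmid2d}\alpha_p(G)^{-1}\le\zeta(2)\prod_{j\ge1}\zeta(2j)<3.1 .
\]
A genus of rank $r$ and discriminant $d$ is determined by its classes at the primes dividing $2d$. Summing \eqref{eq:mass} over the genera, we obtain
\[
m_r(d)\le6.2\,\gamma_r\,d^{(r+1)/2}\prod_{p\mid2d}7 .
\]
The last product is at most $7d^3$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:gamma}
If $n\ge18$ and $1\le r\le n$, then $\gamma_r\le\left(5n^{1/4}(n/2\pi e)^{n/4}\right)^r$.
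\end{lem}

\begin{proof}
By Stirling's formula, $\Gamma(x)\le\sqrt{2\pi/x}\,(x/e)^xe^{1/(12x)}\le5(x/e)^x$ for $x\ge\frac12$. Since $n>2\pi e$, it follows that
\[
\gamma_r\le5^r\prod_{j=1}^r\left(\frac j{2\pi e}\right)^{j/2}\le5^r\left(\frac n{2\pi e}\right)^{r(r+1)/4}\le5^r\left(\frac n{2\pi e}\right)^{r(n+1)/4}.\qedhere
\]
\end{proof}

\section{The First Moment}

Throughout this section $L\subset\R^n$ is a lattice of rank $n$ and determinant one, and expectations refer to a random $L$.

\subsection{Counting surjections}

\begin{lem}\label{lem:surjections}
Let $1\le r\le n$, and let $\Omega$ be an ellipsoid centered at the origin in the space of real $r\times n$ matrices. Then
\[
\E\,\#\{U\in\Omega:UL=\Z^r\}\le n\vol\Omega .
\]
\end{lem}

\begin{proof}
If $UL=\Z^r$, then the rows of $U$ are linearly independent vectors of $L^*$. For $r<n$ the lemma thus follows from \eqref{eq:siegel}.

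Let $r=n$ and write $L=g^{-1}\Z^n$ with $g\in\SL_n(\R)$. The matrices $U$ with $UL=\Z^n$ and $\det U=1$ form the coset $\SL_n(\Z)g$. By unfolding and \eqref{eq:covolume}, the expected number of them in $\Omega$ is at most $n\,\mu(\Omega\cap\SL_n(\R))$. As $\Omega$ is star-shaped about the origin, this is at most $n\vol\{U\in\Omega:\det U>0\}$. Changing the sign of a row gives the corresponding bound for $\det U=-1$, and we add the two bounds.
\end{proof}

\subsection{Counting integral forms}

Let $B\succeq0$ be integral on $L$ and of rank $r\ge1$. Its Gram matrix in a basis of $L$ has integer entries, so $L\cap\ker B$ spans $\ker B$. The form $B$ makes $L/(L\cap\ker B)$ into an integral lattice of rank $r$, which we denote by $M_B$.

\begin{lem}\label{lem:disc}
Suppose that $\tr B\le rK$, and that $L$ is stable or $r=n$. Then $\disc M_B\le K^r$. In particular $K\ge1$.
\end{lem}

\begin{proof}
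The discriminant of $M_B$ is the product of the non-zero eigenvalues of $B$, multiplied by the square of the Euclidean determinant of $L/(L\cap\ker B)$. The first factor is at most $K^r$, by the inequality between the arithmetic and geometric means. The second equals $\det(L\cap\ker B)^{-2}$, which is at most one under either hypothesis.
\end{proof}

We let $\nu_r(L,K)$ be the number of matrices $B\succeq0$ of rank $r$ which are integral on $L$ and satisfy $\tr B\le rK$ and $\disc M_B\le K^r$.

\begin{prop}\label{prop:moment}
For $n\ge18$, $1\le r\le n$ and $K\ge1$ we have
\[
\E\,\nu_r(L,K)\le50\,n\,\eta(K)^r,\qquad\eta(K):=5K^5n^{1/4}\left(\frac{2\pi eK^2}n\right)^{n/4}.
\]
\end{prop}

\begin{proof}
Fix an integral lattice $M=H\Z^r\subset\R^r$ of discriminant $d$, so that $|\det H|=\sqrt d$. If $M_B\cong M$, there are $|\Aut M|$ isometries from $M_B$ onto $M$. Composing one of them with the projection $L\to M_B$ and with $H^{-1}$, we obtain an $r\times n$ matrix $U$ with
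\[
UL=\Z^r,\qquad B=(HU)^\top HU .
\]
Different isometries give different matrices $U$, and $U$ determines $B$. The condition $\tr B\le rK$ places $U$ in the ellipsoid $\|HU\|_{\HS}^2\le rK$. By \eqref{eq:ball}, this ellipsoid has volume at most $d^{-n/2}(2\pi eK/n)^{rn/2}$.

We apply Lemma \ref{lem:surjections}, divide by $|\Aut M|$ and sum over the classes $M$. With Lemma \ref{lem:mass}, this gives
\begin{align*}
\E\,\nu_r(L,K)&\le n\left(\frac{2\pi eK}n\right)^{rn/2}\sum_{d\le K^r}m_r(d)\,d^{-n/2}\\
&\le50\,n\,\gamma_r\left(\frac{2\pi eK}n\right)^{rn/2}\sum_{d\le K^r}d^{7/2}.
\end{align*}
The last sum is at most $K^{5r}$. We conclude by Lemma \ref{lem:gamma}.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $n\ge25$ and put
\[
K_0:=\frac{\sqrt n}5,\qquad\eta_0:=\eta(K_0)\le5n^{11/4}\left(\frac{2\pi e}{25}\right)^{n/4}.
\]
Since $2\pi e<25$, the quantity $\eta_0$ decays exponentially with $n$. By \cite{SW}, the lattice $L$ is stable with probability $1-o(1)$.

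Suppose that $L$ is stable and that (i) fails for a map $T$ of rank $r\ge1$. The first inequality in (i) always holds, so it is the second that fails. Then $B=T^\top T$ is integral on $L$, has rank $r$, and satisfies $\tr B\le rK_0$. Lemma \ref{lem:disc} shows that $\nu_r(L,K_0)\ge1$. By Proposition \ref{prop:moment}, this happens for some $r$ with probability at most
\[
50\,n\sum_{r=1}^n\eta_0^r=o(1).
\]

We turn to (ii). Let $\mathcal S_m(L)$ be the set of sublattices of $L$ of index $m=a^n$. Each of them is reached from $L$ by a chain of sublattices of prime index, and a lattice of rank $n$ has at most $p^n$ sublattices of prime index $p$. Hence $|\mathcal S_m(L)|\le m^n$. The functional
\[
f\longmapsto\E\sum_{L'\in\mathcal S_m(L)}f(a^{-1}L')
\]
defines an $\SL_n(\R)$-invariant measure of total mass $|\mathcal S_m(L)|$ on the lattices of determinant one. It is therefore that multiple of the invariant probability measure.

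Suppose that (ii) fails for $L'\in\mathcal S_m(L)$ and $T$. Then $B=a^2T^\top T$ has rank $n$, is integral on $a^{-1}L'$, and satisfies $\tr B\le nK_0/a^2$. By Lemma \ref{lem:disc},
\[
\nu_n\left(a^{-1}L',K_0/a^2\right)\ge1\qquad\text{and}\qquad K_0/a^2\ge1 .
\]
The second inequality gives $m\le K_0^{n/2}\le n^{n/4}$. For each such $m$ we have $\eta(K_0/a^2)\le\eta_0/m$. So Proposition \ref{prop:moment} bounds the probability that (ii) fails by
\[
\sum_{m\le K_0^{n/2}}m^n\cdot50\,n\left(\frac{\eta_0}m\right)^n\le50\,n\left(n^{1/4}\eta_0\right)^n=o(1).
\]
This completes the proof.
\end{proof}

\end{document}
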